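# The Inferential Design of Density Matrix Updating: A Classification of the Consistent Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Vanslette argued that two design criteria single out Umegaki's relative entropy among differentiable functionals that rank density matrices. We classify the updating rules themselves, assuming no ranking, no differentiability and no data processing inequality. The central step concerns copies of a single system and involves no prior. A consistent selection rule that respects subsystem independence and coherent exchanges of the copies must minimize the relative entropy to its own unconstrained choice, provided that choice is faithful. The analogous statement for classical permutations is false.

It follows that the design criteria force the quantum maximum entropy method on every constraint that admits a faithful state. On the remaining constraints, which include sharp measurement outcomes, they do not. If conditioning on a subspace preserves full support, is continuous and can be done in stages, then exactly a one-parameter family of rules survives. Its members condition a prior $\varphi$ on a projector $P$ by $(P\varphi^\alpha P)^{1/\alpha}$. The value $\alpha=0$ is Umegaki's rule. The value $\alpha=1$ gives Lüders' rule and the Quantum Bayes Rule without a decoherence step. The same method removes data processing from the Wilming–Gallego–Eisert characterization of the relative entropy.

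## Introduction and Preface

Jaynes asked that an inference be "maximally noncommittal with regard to missing information" [1]. The design approach of Shore and Johnson [2] and of Caticha and Giffin [3] turns this wish into criteria and eliminates the methods that violate them. Vanslette [4] carried the approach over to density matrices. He required that the prior be kept in the absence of information and that independent systems be updated independently. His conclusion was that one should minimize Umegaki's relative entropy,

$$S_U(\rho,\varphi)=\operatorname{Tr}\rho(\log\rho-\log\varphi).$$

That derivation presupposes a ranking functional whose gradient is a power series in $\rho$ and $\varphi$. It also has a gap, described in Chapter 1. We start instead from an arbitrary rule that turns a prior and a constraint into a posterior, and determine which rules meet the criteria.

Chapter 2 proves the Single System Theorem, which derives both the entropy and the existence of a prior from exchange symmetry and independence. Its consequence, the Design Theorem, puts the rules in one-to-one correspondence with ways of conditioning a prior on a subspace. Chapter 3 solves for the conditionings and finds the family $(P\varphi^\alpha P)^{1/\alpha}$. Thus the conclusion of [4] is correct, under much weaker hypotheses, when the constraint admits a faithful state. For measurement outcomes it is one option in a continuum.

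Updating rules for probability distributions were axiomatized without a ranking by Paris and Vencovská [5] and Csiszár [6], and recently by Trésor, van de Laar and de Vries [7], who also derive the reference measure. These works use a locality axiom for subdomains, and we use none.

In the quantum case the strongest results known to us characterize the numerical functional. Petz [8] assumes an identity for conditional expectations. Matsumoto [9], Wilming, Gallego and Eisert [10] and Longo [11] assume additivity, data processing and a form of continuity, with superadditivity in [10, 11]. Gour [12] assumes additivity and monotonicity in the quantum Lorenz order. An updating rule supplies no numbers to which these axioms could be applied. When a functional is given, Section 2.3 strengthens [10] by dropping data processing and, for faithful states, continuity. Unlike [11], we work only in finite dimensions.

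Several tools are borrowed. The passage from complete passivity to Gibbs states is due to Pusz and Woronowicz and to Lenard [13], with versions for noncommuting charges in [14]. Simulating an arbitrary Hamiltonian by swaps with a basis of reference states is an idea of Popescu, Sainz, Short and Winter [15]. Chapter 3 adapts the Kolmogorov–Nagumo–de Finetti theory of means [16].

# Chapter 1. The Design of Entropic Inference

All Hilbert spaces are complex and finite dimensional, and $\mathcal D(\mathcal H)$ is the set of density matrices on $\mathcal H$. A state is *faithful* if it is invertible. The marginal of a state $\omega$ on the $l$th tensor factor is $\omega_l$.

A *constraint* is a nonempty closed convex set $C\subseteq\mathcal D(\mathcal H)$. One may instead admit only sets defined by expectation values, that is, intersections of $\mathcal D(\mathcal H)$ with affine spaces. Every proof below works under either convention.

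Let $P_C$ project onto the span of the supports of the members of $C$. By convexity, some member has support exactly $P_C$. We call $C$ *unbiased* if $P_C=1$ and *biased* otherwise. The basic biased constraint is

$$\mathcal D_P=\{\omega:\operatorname{Tr}\omega P=1\}$$

for a nonzero projector $P$. For constraints on separate systems we write

$$C_1\wedge\dots\wedge C_N=\{\omega:\omega_l\in C_l\text{ for all }l\}.$$

This leaves the correlations free.

An *updating rule* assigns a posterior $U(\varphi,C)\in C$ to each faithful prior $\varphi$ and each constraint $C$, on every $\mathcal H$.

## The Design Criteria

**DC0: Basis Independence.** For every unitary $W:\mathcal H\to\mathcal H'$,

$$U(W\varphi W^\dagger,WCW^\dagger)=W\,U(\varphi,C)\,W^\dagger .$$

**DC1: Redundant Information.** If $U(\varphi,C)\in C'\subseteq C$, then $U(\varphi,C')=U(\varphi,C)$.

**DC1′: No Information.** $U(\varphi,\mathcal D(\mathcal H))=\varphi$.

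**DC2: Subsystem Independence.**

$$U(\varphi_1\otimes\varphi_2,\,C_1\wedge C_2)=U(\varphi_1,C_1)\otimes U(\varphi_2,C_2).$$

We call these four the *basic criteria*. DC1′ and DC2 are the criteria of the same name in [4]. The other two are implicit there. Expanding the gradient as a power series in its matrix arguments gives DC0. Any rule that picks the unique best element of a ranking obeys DC1, which is the obstinacy principle of [5] and is not the subdomain criterion of [4].

As in [4], DC2 requires the joint posterior itself to be a product. Weaker readings of independence admit Rényi entropies [17].

**Comment.** The argument of [4] reaches the following equation for the gradient $\phi$ of the ranking functional:

$$\phi(\rho_1\otimes\rho_2,\varphi_1\otimes\varphi_2)=\phi(\rho_1,\varphi_1)\otimes1+1\otimes\phi(\rho_2,\varphi_2).$$

It is then solved as a Cauchy equation on all matrices, although additivity is available only for summands of the form $X\otimes1$ and $1\otimes Y$. There are other solutions. For example, $\log(\varphi^{-1/2}\rho\,\varphi^{-1/2})$ satisfies the equation and vanishes at $\rho=\varphi$, yet it equals $\log\rho-\log\varphi$ only for commuting arguments. We therefore take a different route.

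# Chapter 2. The Design of the Quantum Relative Entropy

## 2.1 Copies of a Single System

Fix a Hilbert space $\mathcal K$ of dimension $d\ge2$. Let $\mathcal A_N$ be the $*$-algebra spanned by the operators that permute the factors of $\mathcal K^{\otimes N}$. Its unitaries include the partial swaps $e^{i\theta\,\mathrm{SWAP}}$.

No prior appears in this section. We consider a *selection* $u$, which assigns a state $u(C)\in C$ to every constraint on every $\mathcal K^{\otimes N}$, and we assume:

- **(a)** $u(WCW^\dagger)=Wu(C)W^\dagger$ for every unitary $W\in\mathcal A_N$.
- **(b)** If $u(C)\in C'\subseteq C$, then $u(C')=u(C)$.
- **(c)** $u(C_1\wedge\dots\wedge C_N)=u(C_1)\otimes\dots\otimes u(C_N)$ for constraints $C_l$ on $\mathcal K$.

Suppose that $\gamma=u(\mathcal D(\mathcal K))$ is faithful, and let $C$ be an unbiased constraint on $\mathcal K$. Our goal is to find $\rho=u(C)$.

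### Implementation

A *type* is a constraint $C_j$ on $\mathcal K$ together with its selected state $\rho_j=u(C_j)$. We use the following finite list:

- type $0$, with $C_0=\mathcal D(\mathcal K)$ and $\rho_0=\gamma$;
- type $1$, with $C_1=C$ and $\rho_1=\rho$;
- reference types $C_j=\{\rho_j\}$, whose states are faithful and form a real basis of the Hermitian matrices.

A *register* is a finite sequence of types $(j_1,\dots,j_N)$, with repetitions allowed. Its state is $R=\rho_{j_1}\otimes\dots\otimes\rho_{j_N}$. Its *pooled constraint* $\bar C$ requires, for each type $j$ present, that the average of the marginals on the copies of type $j$ lie in $C_j$. Cases 1 and 2 apply to any list of types.

**Case 1: Pooled information.** The set $\bar C$ is invariant under permutations of copies of the same type. By (a), so is $u(\bar C)$. Its marginals on copies of one type therefore coincide, and

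$$u(\bar C)\in C_{j_1}\wedge\dots\wedge C_{j_N}\subseteq\bar C.$$

By (b) and (c), $u(\bar C)=R$.

**Case 2: An involution that respects the information.** Let $V\in\mathcal A_N$ be an *involution*, meaning $V=V^\dagger=V^{-1}$, and suppose that $VRV\in\bar C$. Then both $R$ and $VRV$ lie in $\bar C\cap V\bar CV$. The first is selected from $\bar C$, and by (a) the second is selected from $V\bar CV$. By (b), each is selected from the intersection. Hence

$$VRV\in\bar C\quad\Longrightarrow\quad VRV=R.\tag{2.1}$$

**Case 3: Mixtures of involutions.** For an involution $V$ on a register, define the traceless Hermitian matrices

$$\delta_j(V)=\sum_{l:\,j_l=j}\big[(VRV)_l-\rho_j\big],\qquad \delta(V)=(\delta_j(V))_j .$$

Call $V$ *active* if $VRV\ne R$. Let $\mathcal Z$ be the set of nonempty finite sums $\sum_i t_i\,\delta(V_i)$, where $t_i>0$ and each $V_i$ is active on its own register, with state $R_i$. The set $\mathcal Z$ is convex. It is nonempty, because swapping two different reference states is active. Define also the convex cone

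$$\mathcal N=\prod_j\{t(\omega-\rho_j):t\ge0,\ \omega\in C_j\}.$$

We claim that $\mathcal Z\cap\mathcal N=\emptyset$.

Suppose that $\sum_it_i\delta(V_i)\in\mathcal N$. We will realize this mixture by a single involution. For small $\epsilon>0$, choose states $\xi_i$ on $\mathcal K$ with

$$\tfrac12\left(1-\operatorname{Tr}\xi_i^2\right)=\epsilon t_i.$$

This is possible once every $\epsilon t_i\le1/4$. Append to the $i$th register two copies of a new type $\{\xi_i\}$, which will serve as a coin. On these two copies let $\Pi_\pm=(1\pm\mathrm{SWAP})/2$. These projectors commute with $\xi_i^{\otimes2}$, and $\operatorname{Tr}\Pi_-\xi_i^{\otimes2}=\epsilon t_i$.

On the concatenation of all the enlarged registers, consider

$$V=\bigotimes_i\big(V_i\otimes\Pi_-+1\otimes\Pi_+\big).$$

This is an involution in the permutation algebra. It sends the $i$th factor $R_i\otimes\xi_i^{\otimes2}$ to

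$$V_iR_iV_i\otimes\Pi_-\xi_i^{\otimes2}+R_i\otimes\Pi_+\xi_i^{\otimes2},$$

so it is active. It leaves the marginals of the coins unchanged. If there are $n_j>0$ copies of type $j$ in total, their average marginal becomes

$$\rho_j+\frac{\epsilon}{n_j}\sum_it_i\,\delta_j(V_i).$$

By the definition of $\mathcal N$ and the convexity of $C_j$, this lies in $C_j$ for small $\epsilon$. The pooled constraint is thus respected, which contradicts (2.1).

**Case 3—Conclusion.** Two disjoint nonempty convex sets in a finite-dimensional space are separated by a nonzero linear functional. Both of our sets are stable under positive scaling, so the separating level is zero. There are therefore traceless Hermitian matrices $A_j$, not all zero, such that

$$\operatorname{Tr}A_j(\omega-\rho_j)\ge0\qquad\text{for all }j\text{ and all }\omega\in C_j,\tag{2.2}$$

$$\sum_j\operatorname{Tr}A_j\,\delta_j(V)\le0\qquad\text{for all registers and all involutions }V\in\mathcal A_N.\tag{2.3}$$

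Inactive involutions satisfy (2.3) trivially. The $A_j$ play the role of Lagrange multipliers, although nothing has been optimized. The general solution of (2.3) is derived in Appendix A.

**Passivity Lemma.** *Let $(\rho_j,A_j)$ be a finite family of states and Hermitian matrices on $\mathcal K$, and suppose that the faithful $\rho_j$ span the Hermitian matrices. If (2.3) holds, then there is a Hermitian $M$ for which one of the following is true.*

1. *Every $\rho_j$ is faithful, and $A_j=M+T\log\rho_j+c_j1$ with real $c_j$ and a common $T>0$.*
2. *Every $\rho_j$ is supported in the eigenspace of the largest eigenvalue of $A_j-M$.*

By (2.2), the faithful state $\gamma$ minimizes $\operatorname{Tr}A_0\omega$ over all states. So $A_0$ is a multiple of the identity, and being traceless it is zero.

Suppose that the second alternative holds. Then $A_j-M$ is scalar whenever $\rho_j$ is faithful. Type $0$ shows that $M$ is scalar, and so $A_j=0$ for every reference type. Moreover, $\rho$ maximizes $\operatorname{Tr}A_1\omega$ over all states. By (2.2), so does every member of $C$. One of these is faithful, so $A_1=0$. All the multipliers vanish, which is a contradiction.

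The first alternative therefore holds. Subtracting its equations for types $1$ and $0$ gives

$$A_1=T(\log\rho-\log\gamma)+c1.$$

Inserting this into (2.2), we find for every $\omega\in C$ that

$$S_U(\omega,\gamma)=S_U(\omega,\rho)+\operatorname{Tr}\omega(\log\rho-\log\gamma)\ \ge\ S_U(\omega,\rho)+S_U(\rho,\gamma).$$

Since $S_U(\omega,\rho)>0$ for $\omega\ne\rho$, we have proved the following.

**Single System Theorem (SST).** *Let a selection satisfy (a), (b) and (c), and let $\gamma=u(\mathcal D(\mathcal K))$ be faithful. Then, for every unbiased constraint $C$ on $\mathcal K$, the state $u(C)$ is the unique minimizer of $S_U(\cdot,\gamma)$ on $C$.*

**Remark.** Coherent exchange is essential. Consider the selection that minimizes the strictly convex function

$$\operatorname{Tr}\omega\log\omega+\sum_l\operatorname{Tr}\omega_l^2 .$$

It obeys (b), it obeys (c) by subadditivity of entropy, it is covariant under permutations of the copies, and it has $\gamma=1/d$.

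Take $d=3$ and constrain the expectation of $\operatorname{diag}(-1,0,1)$ to be $1/2$. The maximum entropy state is diagonal, with unequal entries satisfying $r_1r_3=r_2^2$. At that state, the derivative of the function above along $\operatorname{diag}(1,-2,1)$ is $2(r_1-2r_2+r_3)>0$. This selection is therefore not entropic. The same formula works for probability vectors, so the classical statement, with permutations of copies in place of (a), is false.

## 2.2 The Designed Updating Rule

Let $U$ obey the basic criteria, and define the *conditioned prior*

$$\kappa(\varphi,P)=U(\varphi,\mathcal D_P).$$

Given $C$, put $P=P_C$ and $\mathcal K=P\mathcal H$. If $\dim\mathcal K=1$, then $C$ has only one member. Otherwise, regard constraints on $\mathcal K^{\otimes N}$ as constraints on $\mathcal H^{\otimes N}$, and set $u=U(\varphi^{\otimes N},\cdot)$. We check the hypotheses of the SST.

A unitary in $\mathcal A_N$ has the form $e^{ih}$ with $h\in\mathcal A_N$ Hermitian. Form the same combination of permutations on $\mathcal H^{\otimes N}$, take its Hermitian part, and exponentiate. This extends $e^{ih}$ to a unitary that commutes with $\varphi^{\otimes N}$, so DC0 gives (a).

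DC1 gives (b). A state whose marginals are supported in $\mathcal K$ is supported in $\mathcal K^{\otimes N}$, so repeated use of DC2 gives (c). Finally, $C$ is unbiased on $\mathcal K$ and $\gamma=\kappa(\varphi,P)$. Whenever this state has support $P$, the SST yields

$$U(\varphi,C)=\operatorname*{arg\,min}_{\omega\in C}\ S_U\big(\omega,\kappa(\varphi,P_C)\big).\tag{2.4}$$

For unbiased $C$ the proviso holds automatically, since $\kappa(\varphi,1)=\varphi$ by DC1′. For biased constraints we add a special case of the open-mindedness principle of [5].

**DC3: Open-mindedness.** The support of $\kappa(\varphi,P)$ is $P$.

Call an assignment $\kappa$ of states with support $P$ a *conditioning* if it is unitarily covariant and satisfies

$$\kappa(\varphi,1)=\varphi,\qquad \kappa(\varphi_1\otimes\varphi_2,P_1\otimes P_2)=\kappa(\varphi_1,P_1)\otimes\kappa(\varphi_2,P_2).\tag{2.5}$$

Because $\mathcal D_{P_1}\wedge\mathcal D_{P_2}=\mathcal D_{P_1\otimes P_2}$, the basic criteria and DC3 make $\kappa$ a conditioning.

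Conversely, take any conditioning and define $U$ by (2.4). The minimizer is unique by strict convexity, and $U(\varphi,\mathcal D_P)=\kappa(\varphi,P)$. DC0, DC1′ and DC3 follow at once.

The minimizer has support $P_C$, because the entropy has infinite slope along a segment that leads from a smaller support to a larger one. Any $C'\subseteq C$ containing the minimizer thus has $P_{C'}=P_C$, which proves DC1. DC2 follows from $P_{C_1\wedge C_2}=P_{C_1}\otimes P_{C_2}$ and the identity

$$S_U(\omega,\kappa_1\otimes\kappa_2)=S_U(\omega,\omega_1\otimes\omega_2)+S_U(\omega_1,\kappa_1)+S_U(\omega_2,\kappa_2).$$

**Design Theorem.** *A rule obeying the basic criteria minimizes $S_U(\cdot,\varphi)$ on every unbiased constraint. The rules obeying the basic criteria and DC3 are in one-to-one correspondence with the conditionings, through (2.4).*

Write $U_0$ for the rule that minimizes $S_U(\cdot,\varphi)$ on all constraints.

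**Corollary.** *$U_0$ is the only rule that obeys the basic criteria and is continuous in $C$ for the Hausdorff metric.*

The rule $U_0$ obeys the basic criteria by the same identity. It is continuous in $C$ because $S_U(\cdot,\varphi)$ is continuous on a compact set and has unique minimizers. It remains to see that unbiased constraints are dense.

For convex constraints, use $(1-\epsilon)C+\epsilon\varphi$. For expectation value constraints, use the set of all states in $(1-\epsilon)\operatorname{aff}C+\epsilon\varphi$. This set contains $(1-\epsilon)C+\epsilon\varphi$, and its limit points as $\epsilon\to0$ lie in $C$. In both cases the sets are unbiased and converge to $C$.

## 2.3 The Designed Functional

Suppose now that a real function $F(\rho,\varphi)$ is given on pairs of faithful states, in every dimension. Assume that it is unitarily invariant and that

$$F(\rho,\varphi)\ge F(\varphi,\varphi)=0,\qquad F(\omega,\varphi_1\otimes\varphi_2)\ge F(\omega_1,\varphi_1)+F(\omega_2,\varphi_2),\tag{2.6}$$

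with equality in the second relation when $\omega$ is a product.

Fix $\varphi$ in dimension at least two, and put $f=F(\cdot,\varphi)$. A unitary that commutes with a product prior, acting on a product state, preserves $F$. By (2.6), it cannot increase the sum of the values of $F$ on the marginals.

Apply this first to a swap of $\rho$ and $\rho'$, both with prior $\varphi$, controlled by a qubit with state $\operatorname{diag}(q,1-q)$ and uniform prior. The marginal of the control does not change, so for $0<q<1$,

$$f(q\rho+(1-q)\rho')+f((1-q)\rho+q\rho')\le f(\rho)+f(\rho').$$

Ng's theorem [18] states that a real function on an open convex subset of $\mathbb R^n$ satisfying this inequality is the sum of a convex function and an additive function. Here $f\ge0$, so the additive part is bounded below on an open set and is therefore linear. Thus $f$ is convex.

Choose finitely many faithful states $\rho_j$ that span the Hermitian matrices, and a subgradient $A_j$ of $f$ at each. Include $\varphi$, with subgradient $0$. For any register and any involution $V\in\mathcal A_N$,

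$$\sum_j\operatorname{Tr}A_j\delta_j(V)\le\sum_l\big[f((VRV)_l)-f(\rho_{j_l})\big]\le0 .$$

The Passivity Lemma applies, and for faithful states its second alternative is the first with $T=0$. So, up to scalars,

$$A_j=T(\log\rho_j-\log\varphi),\qquad T\ge0.$$

Any one member $\rho_j\ne\varphi$ determines $T$. We may therefore adjoin any faithful $\rho$, with any subgradient, without changing $T$. Hence $f$ has a unique subgradient at every point, up to scalars, and it is the gradient of $T\,S_U(\cdot,\varphi)$. Both functions vanish at $\varphi$, so they are equal.

Finally, additivity on $\rho_1\otimes\varphi_2$ and on $\varphi_1\otimes\rho_2$ gives $T(\varphi_1)=T(\varphi_1\otimes\varphi_2)=T(\varphi_2)$.

**Functional Theorem.** *A unitarily invariant function on faithful pairs that satisfies (2.6) and is additive on products equals $T\,S_U$ for one constant $T\ge0$.*

**Remark.** Data processing and additivity imply both unitary invariance and the first relation in (2.6). Continuity in $\rho$ extends the conclusion to singular $\rho$. The uniqueness theorem of [10] is therefore a special case. The theory of catalytic thermal operations [19] points in the same direction, but the proof above uses no heat bath.

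# Chapter 3. Inferential Applications: Measurement and Biased Constraints

A sharp measurement outcome is a constraint $\mathcal D_P$, so it falls in the case that the basic criteria leave open. We now require that a subspace may be reached in stages.

**DC4: Sequential Conditioning.** The state $\kappa(\varphi,P)$ depends continuously on the projector $P$, and

$$\kappa\big(\kappa(\varphi,P),Q\big)=\kappa(\varphi,Q)\qquad\text{for }0\ne Q\le P.$$

On the left, $\kappa(\varphi,P)$ is regarded as a prior on $P\mathcal H$. Continuity compares only projectors of equal rank, since the rank is locally constant.

## 3.1 Conditioned Priors

Let $\kappa$ be a conditioning that obeys DC4. For a positive definite $X$, write $\kappa(X,P)=\kappa(X/\operatorname{Tr}X,P)$.

**Case 1: $P$ commutes with $X$.** Take a joint eigenbasis. Diagonal unitaries fix both $X$ and $P$, so $\kappa(X,P)$ is diagonal, with entries $k_x$.

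Let $x\neq y$ be basis vectors in $P\mathcal H$, with eigenvalues $s_x$ and $s_y$ of $X$. Adjoin a qubit with prior $\tau\propto\operatorname{diag}(s_y,s_x)$. The transposition of $x\otimes|0\rangle$ and $y\otimes|1\rangle$ fixes $X\otimes\tau$ and $P\otimes1$. By covariance and (2.5), it fixes $\kappa(X,P)\otimes\tau$. Hence $k_xs_y=k_ys_x$.

**Case 1—Conclusion.** If $[X,P]=0$, then $\kappa(X,P)\propto PXP$. Combined with DC4, this gives a restriction property. If a projector $E\ge Q$ commutes with $X$, then

$$\kappa(X,Q)=\kappa(X|_{E\mathcal H},Q).\tag{3.1}$$

**Case 2: Direct sums.** If $X$ and $P$ are block diagonal, then so is $\kappa(X,P)$, by covariance under a change of sign of each block. An extra dimension therefore lets us fix a scale. Define a positive definite operator $m(X,P)$ on $P\mathcal H$ by

$$\kappa(X\oplus1,P\oplus1)\propto m(X,P)\oplus1 .$$

It is covariant and continuous in $P$. It inherits (3.1), and $m(X,1)=X$. Applying DC4 to $Q\oplus1\le P\oplus1$ gives

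$$m(m(X,P),Q)=m(X,Q).\tag{3.2}$$

We can condition $X\oplus1$ on $P\oplus0$ in two ways, through $P\oplus1$ or through $1\oplus0$. Comparing them gives $\kappa(X,P)\propto m(X,P)$.

Next write

$$\kappa(X_1\oplus X_2\oplus1,\,P_1\oplus P_2\oplus1)\propto m_1\oplus m_2\oplus1,$$

and condition further on $P_1\oplus0\oplus1$. By Case 1 the result is proportional to $m_1\oplus1$. By DC4 and (3.1) it is proportional to $m(X_1,P_1)\oplus1$. The same argument applies to the second block, so

$$m(X_1\oplus X_2,P_1\oplus P_2)=m(X_1,P_1)\oplus m(X_2,P_2).\tag{3.3}$$

For $c>0$, the operators $X\oplus c^{-1}$ and $cX\oplus1$ define the same prior. Conditioning on $P\oplus1$ gives $m(X,P)\oplus c^{-1}\propto m(cX,P)\oplus1$, that is,

$$m(cX,P)=c\,m(X,P).\tag{3.4}$$

**Case 3: $P=|\psi\rangle\langle\psi|$.** Now $m$ is a positive number, which we write as $m(X,\psi)$. Let $\mu$ be the spectral distribution of $\log X$ in the unit vector $\psi$.

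The spectral components of $\psi$ span a subspace invariant under $X$. On that subspace, $\mu$ determines the pair $(X,\psi)$ up to a unitary. By (3.1) and covariance,

$$\log m(X,\psi)=\Phi(\mu)$$

for a function $\Phi$ on the finitely supported probability measures on $\mathbb R$. Write $\varepsilon_x$ for the point mass at $x$. Then $\Phi(\varepsilon_x)=x$, and by (3.4) a translation of $\mu$ by $t$ adds $t$ to $\Phi(\mu)$.

Let $(X_1,\psi_1)$ and $(X_2,\psi_2)$ have distributions $\mu$ and $\nu$. For $X_1\oplus X_2$, the vector $\sqrt p\,\psi_1\oplus\sqrt{1-p}\,\psi_2$ has distribution $p\mu+(1-p)\nu$. It lies in the range of $|\psi_1\rangle\langle\psi_1|\oplus|\psi_2\rangle\langle\psi_2|$. Conditioning first on this projector, (3.2) and (3.3) give

$$\Phi\big(p\mu+(1-p)\nu\big)=\Phi\big(p\,\varepsilon_{\Phi(\mu)}+(1-p)\,\varepsilon_{\Phi(\nu)}\big),\tag{3.5}$$

and both sides are continuous in $p$.

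Appendix B solves this functional equation. Put $f_\alpha(s)=s^\alpha$ for $\alpha\ne0$ and $f_0(s)=\log s$. The result is that, for one real $\alpha$ independent of $X$ and $\psi$,

$$f_\alpha\big(m(X,\psi)\big)=\langle\psi|f_\alpha(X)|\psi\rangle .\tag{3.6}$$

**Case 4: Arbitrary $P$.** For each unit vector $\psi\in P\mathcal H$, equations (3.2) and (3.6) give

$$\langle\psi|f_\alpha(m(X,P))|\psi\rangle=f_\alpha\big(m(m(X,P),\psi)\big)=f_\alpha\big(m(X,\psi)\big)=\langle\psi|f_\alpha(X)|\psi\rangle .$$

Hence $f_\alpha(m(X,P))=Pf_\alpha(X)P$ on $P\mathcal H$.

Conversely, define $m$ by this formula. It is positive definite on $P\mathcal H$, covariant, homogeneous and continuous in $P$. It satisfies (3.2) because $QP=Q$. It is multiplicative on tensor products, because powers are multiplicative and the logarithm is additive. Its normalization is thus a conditioning that obeys DC4. Together with the Design Theorem, this proves the classification.

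**Power Conditioning Theorem (PCT).** *An updating rule obeys the basic criteria, DC3 and DC4 if and only if, for some $\alpha\in\mathbb R$, it is*

$$U_\alpha(\varphi,C)=\operatorname*{arg\,min}_{\omega\in C}S_U\big(\omega,\kappa_\alpha(\varphi,P_C)\big),\qquad
\kappa_\alpha(\varphi,P)\propto\begin{cases}(P\varphi^\alpha P)^{1/\alpha},&\alpha\ne0,\\[2pt] \exp(P\log\varphi\,P),&\alpha=0,\end{cases}$$

*where the outer functions are evaluated on $P\mathcal H$.*

The notation $U_0$ agrees with Section 2.2, since $\operatorname{Tr}\omega\log\varphi=\operatorname{Tr}\omega P\log\varphi\,P$ for $\omega\in\mathcal D_P$.

**An example.** The rules are all different. Take

$$\varphi=\frac15\begin{pmatrix}2&1&0\\1&2&0\\0&0&1\end{pmatrix},\qquad P=|1\rangle\langle1|+|3\rangle\langle3| .$$

After conditioning, the odds of $|1\rangle$ against $|3\rangle$ are $\big(\tfrac{3^\alpha+1}{2}\big)^{1/\alpha}$, which increases strictly with $\alpha$. The odds are $3/2$, $\sqrt3$ and $2$ for $\alpha=-1$, $0$ and $1$.

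**Remarks.** The individual formulas have been studied before. The case $\alpha=0$ belongs to the matrix Bayes calculus of Warmuth and Kuzmin [20]. The case $\alpha=-1$ is the shorted operator, recently used to localize quantum states [21]. Expressions of the form $(PX^\alpha P)^{1/\alpha}$ are studied in matrix analysis [22]. The PCT shows that they exhaust the possibilities.

Each $U_\alpha$ comes from a ranking: prefer states of larger rank, and among states of equal rank prefer smaller $S_U(\rho,\kappa_\alpha(\varphi,\operatorname{supp}\rho))$. The mere existence of a ranking therefore does not restore uniqueness.

The continuity in DC4 is needed. For a discontinuous additive bijection $a$ of $\mathbb R$, replacing $f_\alpha$ by $a\circ\log$ gives a rule that meets every other requirement.

## 3.2 The Quantum Bayes Rule

At $\alpha=1$ the conditioned prior is Lüders' state $P\varphi P/\operatorname{Tr}P\varphi$. Take a joint prior for a pointer $x$ and a system $\theta$, and let $P=|x\rangle\langle x|\otimes1$. Then

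$$U_1(\varphi,\mathcal D_P)=|x\rangle\langle x|\otimes\frac{\langle x|\varphi|x\rangle}{\operatorname{Tr}P\varphi}.$$

This formula extends continuously to every prior with $\operatorname{Tr}P\varphi>0$, including singular ones. For measurement operators $A_x$, consider the entangled prior $\sum_{x,x'}|x\rangle\langle x'|\otimes A_x\varphi_\theta A_{x'}^\dagger$. The posterior of the system is

$$\rho_\theta=\frac{A_x\varphi_\theta A_x^\dagger}{\operatorname{Tr}A_x\varphi_\theta A_x^\dagger},$$

which is the Quantum Bayes Rule.

In [4] this rule is obtained only after the pointer has decohered. A decohered prior commutes with $P$, and by Case 1 all values of $\alpha$ then agree. The need for decoherence is thus a feature of the choice $\alpha=0$ and does not follow from the design criteria.

Hellmann, Kamiński and Kostecki [23] obtain Lüders' rule by minimizing $S_U$ over its other argument and passing to a limit. The rule $U_1$ gives Lüders' rule while still producing the usual posterior $\exp(\log\varphi+\sum_i\lambda_iA_i)/Z$ for every unbiased expectation value constraint. By the Corollary of Section 2.2, the price is a discontinuity in $C$.

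# Chapter 4. Conclusions

The quantum relative entropy does not require a ranking functional as its starting point. Subsystem independence, the irrelevance of redundant information and coherent exchange symmetry already produce it, together with a prior, on copies of a single system.

The criteria fix the update completely when the constraint admits a faithful state. For sharp information they leave the choice of a conditioning, and sequential conditioning reduces that choice to one real number. Continuity in the constraint selects $\alpha=0$, and agreement with Lüders' rule selects $\alpha=1$.

We have not treated infinite-dimensional systems, or the behavior on biased constraints of rules that violate DC3.

## References

1. E. T. Jaynes, Phys. Rev. 106, 620 (1957).
2. J. E. Shore and R. W. Johnson, IEEE Trans. Inf. Theory 26, 26 (1980).
3. A. Caticha and A. Giffin, *Updating probabilities*, arXiv:physics/0608185.
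4. K. Vanslette, *The Inferential Design of Entropy and its Application to Quantum Measurements*, Ph.D. thesis, University at Albany (2018). See also arXiv:1710.09373.
5. J. B. Paris and A. Vencovská, Int. J. Approx. Reasoning 4, 183 (1990).
6. I. Csiszár, Ann. Statist. 19, 2032 (1991).
7. R. Trésor, T. van de Laar and B. de Vries, *Reformulation invariance and the axiomatic foundations of inference*, arXiv:2606.21551.
8. D. Petz, Acta Math. Hungar. 59, 449 (1992).
9. K. Matsumoto, *Reverse test and characterization of quantum relative entropy*, arXiv:1010.1030.
10. H. Wilming, R. Gallego and J. Eisert, *Axiomatic characterization of the quantum relative entropy and free energy*, arXiv:1702.08473.
11. R. Longo, *Axioms for relative entropy*, arXiv:2611.21549.
12. G. Gour, *A single physical principle determines quantum relative entropy*, arXiv:2607.01712.
13. W. Pusz and S. L. Woronowicz, Commun. Math. Phys. 58, 273 (1978); A. Lenard, J. Stat. Phys. 19, 575 (1978).
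14. N. Yunger Halpern, P. Faist, J. Oppenheim and A. Winter, arXiv:1512.01189; Y. Mitsuhashi, K. Kaneko and T. Sagawa, arXiv:2103.06060.
15. S. Popescu, A. B. Sainz, A. J. Short and A. Winter, *Quantum reference frames and their applications to thermodynamics*, arXiv:1804.03730.
16. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge (1952), Theorems 84 and 215.
17. J. Uffink, Stud. Hist. Phil. Mod. Phys. 26, 223 (1995).
18. C. T. Ng, *Functions generating Schur-convex sums*, in General Inequalities 5, Birkhäuser (1987), 433–438.
19. N. Shiraishi and R. Takagi, *Recovery of the second law in fully quantum thermodynamics*, arXiv:2510.05642.
20. M. K. Warmuth and D. Kuzmin, Machine Learning 78, 63 (2010).
21. W. N. Anderson, SIAM J. Appl. Math. 20, 520 (1971); L. L. Salcedo, arXiv:2601.09817.
22. K. M. R. Audenaert and F. Hiai, *Reciprocal Lie–Trotter formula*, Linear Multilinear Algebra 64, 1220 (2016).
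23. F. Hellmann, W. Kamiński and R. P. Kostecki, New J. Phys. 18, 013022 (2016).
24. I. N. Herstein and J. Milnor, Econometrica 21, 291 (1953).

# Appendix A. Passivity under Exchanges

This appendix proves the Passivity Lemma. For a register with state $R$, let $A=\sum_lA_{j_l}^{(l)}$, where the superscript names the factor acted on. For a unitary $W\in\mathcal A_N$, put

$$g(W)=\operatorname{Tr}A(WRW^\dagger-R).$$

Hypothesis (2.3) says that $g(V)\le0$ for every involution $V$ on every register.

## A.1 From Involutions to Generators

Choose a faithful member $\eta\ne1/d$ of the family. There is a member $\eta'$ with $\operatorname{Tr}\eta\eta'\ne\operatorname{Tr}\eta^2$. Otherwise $\eta$ would be orthogonal to all the differences $\rho_j-\eta$, which span the traceless Hermitian matrices.

The state $\tau(X)=\operatorname{Tr}(\eta\otimes\eta\otimes\eta')X$ on $\mathcal A_3$ takes different values on the conjugate transpositions $(12)$ and $(13)$. So it is not a trace, and its density is not scalar on some matrix block of $\mathcal A_3$. Let $e$ be a matrix unit of that block joining eigenvectors of the density with different eigenvalues. Then $e^\dagger e$ and $ee^\dagger$ are orthogonal projectors, $e^2=0$, and

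$$p:=\tau(e^\dagger e)\ \ne\ q:=\tau(ee^\dagger).$$

Take $n$ copies of any register, followed by the three copies $\eta,\eta,\eta'$. For a unitary $W\in\mathcal A_N$, define

$$V_n=W^{\otimes n}\otimes e+(W^\dagger)^{\otimes n}\otimes e^\dagger+1\otimes(1-e^\dagger e-ee^\dagger).$$

This is an involution in $\mathcal A_{nN+3}$. If $X$ acts on the $n$ registers, then

$$V_n(X\otimes1)V_n=(W^\dagger)^{\otimes n}XW^{\otimes n}\otimes e^\dagger e+W^{\otimes n}X(W^\dagger)^{\otimes n}\otimes ee^\dagger+X\otimes(1-e^\dagger e-ee^\dagger).$$

The contribution of the last three copies to $g(V_n)$ is bounded independently of $n$. Hence

$$0\ge g(V_n)=n\big[p\,g(W)+q\,g(W^\dagger)\big]+O(1),$$

and so $p\,g(W)+q\,g(W^\dagger)\le0$.

Now set $W=e^{ish}$ with $h\in\mathcal A_N$ Hermitian, and expand in $s$:

$$(p-q)\,is\operatorname{Tr}h[R,A]-(p+q)\frac{s^2}{2}\operatorname{Tr}R[h,[h,A]]+O(s^3)\le0 .$$

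Since $p\ne q$ and $p+q>0$, we obtain

$$\operatorname{Tr}h[A,R]=0,\qquad \operatorname{Tr}R[h,[h,A]]\ge0.\tag{A.1}$$

## A.2 The First-Order Condition

The first relation in (A.1) extends linearly to all of $\mathcal A_N$. Apply it to the cyclic shift $\pi$ for which $\operatorname{Tr}\pi(X_1\otimes\dots\otimes X_N)=\operatorname{Tr}X_1\cdots X_N$. With $Y_j=[A_j,\rho_j]$, it reads

$$\sum_l\operatorname{Tr}\big(\rho_{j_1}\cdots Y_{j_l}\cdots\rho_{j_N}\big)=0.\tag{A.2}$$

For a polynomial $v$ in noncommuting variables indexed by the types, let $v(\boldsymbol\rho)$ be its value at the $\rho_j$. Let $\partial v$ be the derivative at $s=0$ of its value at the matrices $\rho_j+sY_j$. Equation (A.2) says that $\operatorname{Tr}\partial v=0$ for every $v$.

If $v(\boldsymbol\rho)=0$, then for every polynomial $w$,

$$0=\operatorname{Tr}\partial(vw)=\operatorname{Tr}\big(\partial v\;w(\boldsymbol\rho)\big).$$

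The values $w(\boldsymbol\rho)$ exhaust all matrices, so $\partial v=0$. Thus $v(\boldsymbol\rho)\mapsto\partial v$ is a well-defined derivation of the full matrix algebra. Every such derivation is inner, so $Y_j=[M,\rho_j]$ for a single matrix $M$. Taking adjoints shows that $M^\dagger$ works too, and we may take $M$ Hermitian.

Therefore $B_j=A_j-M$ commutes with $\rho_j$. Put $B=\sum_lB_{j_l}^{(l)}$. Every $h\in\mathcal A_N$ commutes with $\sum_lM^{(l)}$, so (A.1) gives

$$\operatorname{Tr}R[h,[h,B]]\ge0\qquad\text{for all Hermitian }h\in\mathcal A_N.\tag{A.3}$$

## A.3 Removing the Restriction on the Generator

Fix a register of length $N$ and any Hermitian $k$ on $\mathcal K^{\otimes N}$. We show that (A.3) holds with $k$ in place of $h$.

A *batch* is a register that contains, for each of the $N$ original copies, one partner of every faithful type. Let $R'$ and $B'$ be its state and its sum of the $B_j$. Define

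$$\mathbb E(X)=\operatorname{Tr}_{\rm batch}\,(1\otimes R')X.$$

Swapping each copy $l$ with its partner of type $a_l$ is a Hermitian permutation. Its image under $\mathbb E$ is $\rho_{a_1}\otimes\dots\otimes\rho_{a_N}$, and these products span the Hermitian operators. So $k=\mathbb E(h)$ for some Hermitian $h$ in the permutation algebra of the register and the batch. Since $[B',R']=0$, we also have

$$\mathbb E\big([h,B+B']\big)=[k,B].$$

Attach $n$ batches, and let $h_s$ be the copy of $h$ acting on the register and batch $s$. Apply (A.3) to $\frac1n\sum_sh_s$. The double commutator is $n^{-2}$ times the sum, over $s$ and $s'$, of

$$[h_s,[h_{s'},B+B'_{s'}]].$$

For $s\ne s'$ the two batches can be averaged separately, and the term has expectation $\operatorname{Tr}R[k,[k,B]]$. Each of the $n$ terms with $s=s'$ has the same expectation $c$, independent of $n$. Thus

$$0\le\Big(1-\frac1n\Big)\operatorname{Tr}R[k,[k,B]]+\frac cn ,$$

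and the claim follows as $n\to\infty$.

## A.4 The Logarithm

Fix a joint eigenbasis of $\rho_j$ and $B_j$ for each type. Let $x\ne y$ be product basis vectors of a register, with eigenvalues $r_x,r_y$ of $R$ and $b_x,b_y$ of $B$. Taking $k=|x\rangle\langle y|+|y\rangle\langle x|$ gives

$$(r_x-r_y)(b_x-b_y)\ge0.\tag{A.4}$$

Let $G\subseteq\mathbb R^2$ consist of the points

$$(\ell,b)=(\log r_x-\log r_y,\ b_x-b_y),$$

taken over all registers and all pairs $x,y$ with $r_x,r_y>0$. Concatenating registers adds these points, and exchanging $x$ with $y$ negates them. So $G$ is a group, and $\ell b\ge0$ on $G$ by (A.4).

If $G$ contained two linearly independent points, their rational combinations would be dense in the plane. One of them would have $\ell b<0$, and an integer multiple of it would lie in $G$. Hence $G$ lies on a line.

The state $\eta$ has eigenvectors $x',y'$ with $\ell_0=\log(r_{x'}/r_{y'})>0$. The line is therefore $b=T\ell$ for some $T\ge0$. It follows that

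$$B_j=T\log\rho_j+c_j1\qquad\text{on the support of }\rho_j .$$

Finally, suppose that $\rho_j$ has a basis vector $y$ in its kernel, and let $x$ be a basis vector in its support. Apply (A.4) to $x\otimes y'^{\otimes n}$ and $y\otimes x'^{\otimes n}$. The first has positive weight and the second has weight zero, so

$$b_x-b_y\ge nT\ell_0\qquad\text{for all }n\ge0 .$$

If $T>0$ this is impossible, so every $\rho_j$ is faithful and the first alternative holds. If $T=0$, then $B_j$ equals $c_j$ on the support of $\rho_j$ and is at most $c_j$ on the kernel. This is the second alternative. ∎

# Appendix B. The Functional Equation for the Mean

We use the theorem of Herstein and Milnor [24]. Let $\succeq$ be a complete and transitive relation on a convex set, with indifference relation $\sim$. Assume that:

- the sets $\{p\in[0,1]:p\mu+(1-p)\nu\succeq\lambda\}$ and $\{p\in[0,1]:\lambda\succeq p\mu+(1-p)\nu\}$ are always closed;
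- $\mu\sim\mu'$ implies $\frac12\mu+\frac12\nu\sim\frac12\mu'+\frac12\nu$ for every $\nu$.

Then there is an affine real function $w$ such that $\mu\succeq\nu$ exactly when $w(\mu)\ge w(\nu)$.

Order the finitely supported measures by the value of $\Phi$. Both assumptions hold, by (3.5) and its continuity in $p$. Put $f(x)=w(\varepsilon_x)$, normalized so that $f(0)=0$. Since $\Phi(\varepsilon_x)=x$, the function $f$ is strictly increasing. Since $\mu\sim\varepsilon_{\Phi(\mu)}$,

$$f(\Phi(\mu))=\int f\,d\mu .$$

In particular, the range of $f$ is an interval.

Translating $\mu$ by $t$ gives $f(\Phi(\mu)+t)=\int f(x+t)\,d\mu(x)$. So the map $f(x)\mapsto f(x+t)$ preserves convex combinations on that interval, and it is affine:

$$f(x+t)=a(t)f(x)+f(t).$$

Exchanging $x$ and $t$ gives $(a(t)-1)f(x)=(a(x)-1)f(t)$. Hence $a=1+cf$ for a constant $c$.

If $c=0$, then $f$ is additive and monotone, and therefore linear. In this case $\Phi(\mu)=\int x\,d\mu$.

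If $c\ne0$, substitution gives $a(x+t)=a(x)a(t)$ with $a$ strictly monotone. Thus $a(x)=e^{\alpha x}$ with $\alpha\ne0$, and

$$e^{\alpha\Phi(\mu)}=\int e^{\alpha x}\,d\mu .$$

Since $\mu$ is the spectral distribution of $\log X$ in $\psi$, these two cases are exactly (3.6). ∎
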